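\documentclass[10pt]{amsart}
\usepackage{amssymb}

\newcommand{\C}{{\mathbb C}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\F}{{\mathbb F}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\bbA}{{\mathbb A}}
\newcommand{\bbH}{{\mathbb H}}
\newcommand{\bbP}{{\mathbb P}}
\newcommand{\cO}{{\mathcal O}}
\newcommand{\cK}{{\mathcal K}}
\newcommand{\fp}{{\mathfrak p}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Br}{Br}
\DeclareMathOperator{\Sh}{Sh}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\Tr}{Tr}
\newcommand{\mat}[4]{\left(\begin{smallmatrix} #1 & #2 \\ #3 & #4 \end{smallmatrix}\right)}
\numberwithin{equation}{section}
\numberwithin{table}{section}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}

\title[Regular extensions with Galois groups $SL_2(17)$ and $SL_2(31)$]{Regular extensions of $\Q(t)$ with Galois groups $SL_2(17)$ and $SL_2(31)$}
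\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that $SL_2(17)$ and $SL_2(31)$ are Galois groups over $\Q$, and in fact Galois groups of regular extensions of $\Q(t)$. The usual geometric sources of two-dimensional Galois representations are odd, and so cannot give these groups. We instead use division points at a prime which ramifies in a real quadratic field. The resulting cover descends to the symmetric Hilbert modular surface, where it acquires totally real fibers. Elliptic fibrations then let us remove the obstruction to lifting from $PSL_2(p)$ to $SL_2(p)$. We conclude by constructing totally real fields with Galois group $PGL_2(p)$ for sixteen primes $p$, the largest being $97$.
\end{abstract}
\maketitle

\tableofcontents

\section{Introduction}
\label{intro}

Let $p \geq 5$ be a prime. The simple group $PSL_2(p)$ is always a Galois group over $\Q$, by a theorem of Zywina \cite{Zy}. For its double cover $SL_2(p)$ the inverse Galois problem is much harder. The only involution in $SL_2(p)$ is $-1$, so the underlying $PSL_2(p)$ field has to be totally real. This excludes the fields which come from elliptic curves over $\Q$ and from holomorphic modular forms. Even when a totally real field is at hand, there remains an obstruction in the Brauer group. To our knowledge, $SL_2(p)$ has so far been realized only for $p = 5$, $7$, $11$, $13$, and $19$. In this paper we settle the smallest open case $p=17$, and also the case $p=31$. In both cases we obtain a Galois extension of $\Q(t)$ which is regular, meaning that $\Q$ is algebraically closed in it.

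\subsection{Section-by-section overview}
Section~\ref{background} recalls the lifting obstruction and two theorems which remove it by a change of variable. It then proves a criterion for extracting a regular $SL_2(p)$ extension from a $PSL_2(p)$ cover of a surface.

Section~\ref{covers} constructs the two covers of surfaces to which the criterion will be applied. They come from $\Q(\sqrt{93})$ at level one and from $\Q(\sqrt{17})$ at level two.

Section~\ref{thirtyone} treats $p=31$, the result being Theorem~\ref{main31}. No equations are needed here. Sections~\ref{equations} and \ref{seventeen} treat $p=17$. The first finds equations for the base surface and its branch curve. The second studies the obstruction near a node of this curve, and ends with Theorem~\ref{main17}.

Section~\ref{fields} turns to number fields. Besides specializing the two theorems, it produces totally real $PGL_2(p)$ fields for a longer list of primes.

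\subsection{Relation to other papers}
Sonn \cite{So} realized $SL_2(5)$ over $\Q$. Regular realizations are due to Mestre for $p=5$ and $7$ \cite{Me0,Me2}, and to Kl\"uners for $p=11$ \cite{Kl}. Very recently Karabiyik \cite{Ka} realized $SL_2(13)$ and $SL_2(19)$ over $\Q$, leaving regularity open. The constructions of \cite{Me2,Kl,Ka} start from explicit covers of the line with few branch points.

We take from \cite{Me1,Me2} the idea of killing a Brauer class which has four poles. Our way of passing from $PGL_2(p)$ to $PSL_2(p)$ is a two-dimensional form of Shih's twisting of modular curves \cite{Shih}. Demeio and Gvirtz-Chen \cite{DG} have used Hilbert modular surfaces at inert primes to realize groups $PSL_2(p^2)$. Our analysis of curves on these surfaces follows the methods of Hirzebruch \cite{Hi}.

\subsection{Computations}
The calculations below can all be checked by hand. We quote the birational type of two Hilbert modular surfaces, from \cite{HZ} and \cite{Data}. In the last section we also quote the rationality of some Humbert surfaces, from \cite{EK}.

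\section{Background}
\label{background}

This section reduces our problem to finding a surface with a suitable pencil of rational curves. Until Section~\ref{fields}, the prime $p$ is $17$ or $31$, and $G = PSL_2(p)$.

\subsection{The lifting obstruction}
Let $k$ be a field of characteristic zero, with absolute Galois group $\Gal_k$. A homomorphism $\varphi : \Gal_k \rightarrow G$ pulls back the class of the extension $SL_2(p)$ to an element
\[
\beta(\varphi) \in H^2(k,\pm 1) = \Br(k)[2].
\]
This element vanishes exactly when $\varphi$ lifts to $SL_2(p)$. We write Brauer groups additively, $(a,b)$ for a quaternion class, and $\chi_a$ for the character of $k(\sqrt{a})$.

\begin{Lemma}
\label{small}
Suppose that $\varphi$ takes values in a subgroup $H$ of $G$.
\begin{enumerate}
\item[(a)] If $|H|$ is odd, then $\beta(\varphi)=0$.
\item[(b)] If $|H|$ is twice an odd number, then $\beta(\varphi)$ is a quaternion class.
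\item[(c)] Let $H$ be dihedral of order eight, with cyclic subgroup $C_4$ and a Klein subgroup $V$. Let $\chi_a$ and $\chi_b$ be the characters of $\Gal_k$ given by $H/C_4$ and $H/V$. Then there is $u \in k^\times$ such that
\[
\beta(\varphi \chi_c) = (-1,-1) + (2,b) + (-a,uc)
\]
for all $c \in k^\times$. Here $\chi_c$ takes values in the center of $H$.
\end{enumerate}
\end{Lemma}

\proof Part (a) is clear. In (b), the group $H$ has a normal subgroup of odd order and index two. Every involution of $G$ lifts to an element of order four. So $\beta(\varphi) = (\delta,-1)$, where $\chi_\delta$ is the character given by the quotient of order two.

For (c), view $H$ as the group of signed permutation matrices preserving $x^2+y^2$, with $V$ the diagonal subgroup. Restriction to the three classes of subgroups of order two identifies $H^2(H,\Z/2)$ with $(\Z/2)^3$. Our extension is nontrivial on all three, so its class is $w_2+w_1^2$ in terms of Stiefel--Whitney classes. Here $w_1$ pulls back to $\chi_a$.

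The twist of $x^2+y^2$ by $\varphi$ has discriminant $a$, so it is $\langle v,va \rangle$ for some $v$. The twist by $\varphi\chi_c$ is $\langle vc,vca \rangle$, with Hasse invariant $(-a,vc)$. The spinor norm is $1$ on $V$ and $2$ off $V$. Fr\"ohlich's formula \cite{Fr} therefore gives $w_2(\varphi\chi_c) = (-a,vc)+(2,b)$. Finally $w_1^2$ contributes $(a,-1) = (-a,-1)+(-1,-1)$. So $u=-v$ works. \qed

\subsection{Changes of variable}
The {\em poles} of $\alpha \in \Br(\Q(t))[2]$ are the closed points of $\bbP^1$ at which $\alpha$ has a nonzero residue. We always count them with their degrees. If $\alpha = \beta(\varphi)$, then the inertia group of $\varphi$ at a pole has even order. Indeed, inertia of odd order $e$ is removed by adjoining an $e^{\rm th}$ root of a uniformizer, and this multiplies the residue by $e$.

\begin{Theorem}[Mestre; Koll\'ar and Mella]
\label{kill}
Let $\alpha \in \Br(\Q(t))[2]$ vanish in the completion of $\Q(t)$ at some rational point. Suppose that either
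\begin{enumerate}
\item[(a)] $\alpha$ has at most four poles, or
\item[(b)] $\alpha$ is a quaternion class with at most seven poles.
\end{enumerate}
Then $f^*\alpha=0$ for some nonconstant $f : \bbP^1 \rightarrow \bbP^1$ defined over $\Q$. In particular, $\alpha$ vanishes at infinitely many rational points.
\end{Theorem}

\noindent Case (a) is the theorem of \cite{Me1}. Case (b) restates \cite[Corollary~8]{KM}: a conic bundle over $\bbP^1$ with at most seven singular fibers is unirational if it has a rational point.

A change of variable could shrink the Galois group. The next lemma shows that this does not happen in our situation.

\begin{Lemma}
\label{genus}
A connected $G$-cover of $\bbP^1_\C$ with at least four branch points remains connected after pullback by any nonconstant $f : \bbP^1 \rightarrow \bbP^1$.
\end{Lemma}

\proof Otherwise $f$ factors through the quotient of the cover by a maximal subgroup $H$, and this quotient has genus zero. Let $n$ be the index of $H$, and let $r$ be the largest number of fixed points of a nontrivial element on $G/H$. Let the inertia groups have orders $e_i$. Four involutions with product one generate a solvable group, so $\sum (1-1/e_i) \geq 13/6$. An element of order $e$ has at most $n/e+(1-1/e)r$ cycles. The Riemann--Hurwitz formula then gives
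\begin{equation}
\label{rh}
2n-2 \geq \tfrac{13}{6}(n-r).
\end{equation}

If $H$ is a Borel subgroup, then $(n,r)=(p+1,2)$ and \eqref{rh} says $p \leq 13$. For $p=17$ the other maximal subgroups are $S_4$ and the dihedral groups of orders $16$ and $18$. Each meets any conjugacy class of $G$ in at most $9$ elements, and nontrivial classes have at least $144$ elements. For $p=31$ they are $S_4$, $A_5$, and the dihedral groups of orders $30$ and $32$, and the two numbers are $20$ and $465$. So $r \leq n/16$ in all these cases, which also contradicts \eqref{rh}. \qed

\subsection{Covers of surfaces}
Let $Z \rightarrow X$ be a $G$-cover of normal, geometrically irreducible surfaces over $\Q$. On the open set where $X$ is smooth and the cover is \'etale, the lifting obstruction is a Brauer class $\beta$. We call a rational point of this open set {\em good} if $\beta$ vanishes there.

\begin{Proposition}
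\label{criterion}
Suppose that a smooth projective model of $Z$ has irregularity zero. Suppose also that there is a dominant rational map over $\Q$ from $X$ to a curve $B$ with the following properties.
\begin{enumerate}
\item[(i)] The general geometric fiber is irreducible of genus zero. On its smooth completion, the cover has inertia of even order at no more than four points.
\item[(ii)] Some irreducible curve on $X$, not contained in a fiber, has infinitely many good points.
\end{enumerate}
Then $SL_2(p)$ is the Galois group of a regular extension of $\Q(t)$.
\end{Proposition}

\proof Since the irregularity is zero, every subfield of $\C(Z)$ of transcendence degree one over $\C$ has genus zero. The simple group $G$ does not embed in $PGL_2(\C)$. So $G$ acts trivially on every such subfield which it preserves.

Apply this to the algebraic closure of $k=\C(B)$ in $\C(Z)$. It lies in $\C(X)$, and so equals $k$. Thus the cover is connected over a general fiber.

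Suppose that it had only three branch points there. Then $\overline{k}(Z) = \overline{k}(Z_0)$ for a $G$-cover $Z_0 \rightarrow \bbP^1_\lambda$ defined over $\C$ and branched at $0$, $1$, $\infty$. The function $(\lambda^2-\lambda+1)^3/(\lambda^2-\lambda)^2$ does not depend on the ordering of the branch points, so it is fixed by $\Gal_k$. The field $\C(Z_0)$ consists of the elements of $\overline{k}(Z)$ algebraic over this function. Hence $\Gal_k$ acts on $\C(Z_0)$, through a finite group $N$ commuting with $G$. Now $\C(Z_0)^N$ is a $G$-stable subfield of $\C(Z)$, so $G$ acts trivially on it. This gives $G \subseteq N$, which is impossible as $G$ is not abelian. So there are at least four branch points.

By (ii), we can choose a fiber which is general in all these respects and has a good point in its smooth locus. Its smooth completion is $\bbP^1_\Q$. By (i) and Theorem~\ref{kill}(a), a change of variable kills $\beta$ on it. By Lemma~\ref{genus}, the resulting map $\Gal_{\Q(t)} \rightarrow G$ is still surjective on $\Gal_{\overline{\Q}(t)}$. No proper subgroup of $SL_2(p)$ maps onto $G$, so a lift is surjective on $\Gal_{\overline{\Q}(t)}$ too. \qed

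\section{Two covers of symmetric Hilbert modular surfaces}
\label{covers}

This section constructs a cover $Z \rightarrow X$ for each of our two primes. A general reference for the geometry here and below is \cite{vdG}.

\subsection{Canonical models}
\label{models}
Let $F$ be a real quadratic field, with ring of integers $\cO$, conjugation $a \mapsto a'$, and finite adeles $\bbA$. For a compact open subgroup $\cK$ of $PGL_2(\bbA)$, let $\Sh(\cK)$ be the canonical model over $\Q$ of
\[
PGL_2(F) \backslash \left( (\C-\R)^2 \times PGL_2(\bbA)/\cK \right).
\]
Its {\em identity component} consists of the points $[z,1]$ with $z \in \bbH^2$, where $\bbH$ is the upper half plane. We use the following standard properties \cite{De,MS}.
\begin{enumerate}
\item[(S1)] Right translations are defined over $\Q$. So are the involution $\tau[z_1,z_2,g] = [z_2,z_1,g']$, the diagonal maps from modular curves, and the compactification by cusps.
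\item[(S2)] An element of $\Gal_\Q$ with cyclotomic character $u \in \widehat{\Z}^\times$ moves the identity component to its translate by $\diag(u,1)$.
\item[(S3)] Complex conjugation sends $[z,g]$ to $[\overline{z},g]$.
\end{enumerate}

\subsection{The two covers}
\label{twocovers}
Our choices are given in Table~\ref{data}. In both cases $p$ ramifies in $F$, say $p\cO=\fp^2$, and $F$ has class number one. We put $\cK = \prod \cK_v$, where $\cK_v = PGL_2(\cO_v)$ unless the table says otherwise. Let $\Gamma$ be the group of elements of $PGL_2(F) \cap \cK$ with totally positive determinant.

\begin{table}[htb]
\[
{\renewcommand{\arraystretch}{1.25}
\begin{array}{|c|cccc|}
\hline
p & F & \cK_v \mbox{ for } v \mid 2 & \theta & \det \theta \bmod \fp \\
\hline
31 & \Q(\sqrt{93}) & PGL_2(\cO_v) & \diag\bigl(\frac{29+3\sqrt{93}}{2},1\bigr) & -1 \\
17 & \Q(\sqrt{17}) & \mbox{normalizer of the Iwahori} & w_\pi, \;\; \pi = \frac{5+\sqrt{17}}{2} & 11 \\
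\hline
\end{array}}
\]
\caption{\label{data} The data defining the two covers}
\end{table}

The table also gives an element $\theta$ of $\Gamma$. For $p=17$ it is an Atkin--Lehner element of determinant $\pi$, where $\pi\pi'=2$. In both cases $\det\theta$ is a nonsquare modulo $\fp$.

Let $\rho : \cK \rightarrow PGL_2(p)$ be reduction modulo $\fp$. The group $\rho(\Gamma)$ contains the elementary matrices and $\rho(\theta)$, so it is all of $PGL_2(p)$. Hence the identity component $Z^+$ of $\Sh(\ker\rho)$ is stable under translation by $\cK$. By (S1) and (S2), the surface $Z^+$ and the action of $PGL_2(p)$ on it are defined over $\Q$.

Now we use that $p$ is ramified. Conjugation acts trivially on $\cO/\fp$, so $\tau$ acts on $Z^+$ and {\em commutes} with $PGL_2(p)$. We can therefore define
\begin{align*}
Z & = Z^+/\tau, & Y & = Z^+/G, & X & = Z/G = Y/\tau, & X^* & = Z/PGL_2(p).
\end{align*}
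Then $Z \rightarrow X$ is a $G$-cover of geometrically irreducible surfaces over $\Q$. Hilbert modular surfaces of every level have irregularity zero, so $Z$ satisfies the first hypothesis of Proposition~\ref{criterion}.

To describe the complex points, extend $\rho$ to $\Gamma^* = \Gamma \rtimes \langle \tau \rangle$ by $\rho(\tau)=1$. Let $\Gamma_X \subset \Gamma^*$ be the preimage of $G$. Then $X^*$, $X$, and $Z$ are the quotients of $\bbH^2$ by $\Gamma^*$, by $\Gamma_X$, and by the kernel of $\rho$ in $\Gamma^*$.

\subsection{Inertia}
\label{inertia}
Let $\Gamma_0$ be a subgroup of finite index in $PSL_2(\cO) \cap \Gamma$. Pull back $Z \rightarrow X$ to the minimal resolution of the compactification of $\Gamma_0 \backslash \bbH^2$. The pullback can ramify only along curves lying over cusps and elliptic points. Over a cusp the inertia is unipotent, so of order $1$ or $p$. For our two fields, elliptic points have order $2$ or $3$. Thus inertia of even order occurs only along the $(-2)$-curves which resolve elliptic points of order two. We call these the {\em even curves}.

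\section{The group $SL_2(31)$}
\label{thirtyone}

Here we verify the two conditions of Proposition~\ref{criterion} for $p=31$. The fundamental unit of $F=\Q(\sqrt{93})$ is $\eps = (29+3\sqrt{93})/2$. The group $\Gamma$ is generated by $PSL_2(\cO)$ and $\theta$, so $Y(\C) = SL_2(\cO) \backslash \bbH^2$.

\subsection{The fibration}
\label{fib31}
Let $\overline{Y}$ be the minimal resolution of the compactification of $Y$. Hirzebruch and Zagier proved that $\overline{Y}$ has Kodaira dimension one; see \cite{HZ} or \cite[Theorem~VII.3.3]{vdG}. Its pluricanonical systems thus give an elliptic fibration $\overline{Y} \rightarrow B$. Being canonical, this fibration is defined over $\Q$ and is respected by $\tau$.

An even curve $E$ lies in a fiber. Indeed, the canonical class $K$ of $\overline{Y}$ is numerically a positive multiple of a fiber plus an effective divisor supported in fibers, and $K \cdot E=0$.

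\begin{Lemma}
\label{mirror}
The involution $\tau$ fixes pointwise a curve on $Y$ of geometric genus at least two.
\end{Lemma}

\proof Put $j = \mat{0}{-1}{1}{0}$. The element $j\tau$ fixes the curve $z_1z_2=-1$ pointwise. A matrix $\gamma \in SL_2(\cO)$ preserves this curve exactly when $\gamma' = \pm j\gamma j^{-1}$.

The integral matrices satisfying the equation with the plus sign form the ring $R = \cO \oplus \cO j$, where $a \in \cO$ stands for $\diag(a,a')$. This ring is an order of reduced discriminant $93$ in the algebra $(93,-1)$. The algebra ramifies at $3$ and $31$, so $R$ is maximal. If $\gamma$ satisfies the equation with the minus sign, then $\sqrt{93}\,\gamma$ is an element of $R$ of norm $93$.

The image of our curve in $Y$ is therefore birational to the Shimura curve of discriminant $93$, or to its quotient by $w_{93}$. We apply the usual formulas \cite{Ogg}. The Shimura curve has four elliptic points of order two and none of order three, so its genus is $1+60/12-4/4=5$. The involution $w_{93}$ has $h(-372)=4$ fixed points, so the quotient has genus two. \qed

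\smallskip

A curve of genus at least two cannot lie in a fiber. So $\tau$ acts trivially on $B$ and has fixed points on a general fiber $\Phi$. Hence $X$ is fibered over $B$, with general fiber $\Phi/\tau$ of genus zero. The map $\Phi \rightarrow \Phi/\tau$ has four branch points. By \S\ref{inertia}, the $G$-cover has only odd inertia on $\Phi$. On $\Phi/\tau$ its even inertia is thus confined to these four points. This is condition~(i).

\subsection{A curve of good points}
\label{good31}
Put $h = (31+3\sqrt{93})/2$, so that $hh'=31$ and $h=\eps h'$. The curve
\begin{equation}
\label{hcurve}
\{(hz,h'z) : z \in \bbH\}
\end{equation}
is fixed pointwise by $\theta\tau$. Let $C$ be its image in $X$.

The elements of $\Gamma$ preserving \eqref{hcurve} have the form $\mat{a}{bh}{c/h}{d}$ with $g = \mat{a}{b}{c}{d}$ in $PGL_2^+(\Q)$. Membership in $\cK$ says that $g$ is in $PGL_2(\Z_\ell)$ for $\ell \neq 31$, and normalizes the Iwahori subgroup at $31$. So $g$ runs over $\Gamma_0(31)^+ = \langle \Gamma_0(31),w_{31} \rangle$, and the stabilizer of \eqref{hcurve} in $\Gamma^*$ is
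\[
\Gamma_0(31)^+ \times \langle \theta\tau \rangle.
\]

The Fricke element $w_{31}$ corresponds to $\mat{0}{-\eps}{1}{0}$, which is not in $PSL_2(\cO)$. So the image of \eqref{hcurve} in $Y$ is birational to $X_0(31)$, of genus two. It follows that $C$ is not contained in a fiber.

Since $\theta\tau$ is not in $\Gamma_X$, the stabilizer in $\Gamma_X$ projects isomorphically onto $\Gamma_0(31)^+$. So $Z \rightarrow X$ is \'etale at the generic point of $C$, and $C$ is birational to the genus zero curve $X_0(31)/w_{31}$. The image of $C$ in $X^*$ is a Hecke translate of the diagonal modular curve, and is defined over $\Q$ by (S1). The double cover $X \rightarrow X^*$ ramifies along it. Hence $C$ is its full preimage, and is also defined over $\Q$. The smooth completion of $C$ has a single cusp, which must be rational. This completion is therefore $\bbP^1_\Q$.

\begin{Lemma}
\label{Cgood}
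The curve $C$ has infinitely many good points.
\end{Lemma}

\proof We check the hypotheses of Theorem~\ref{kill}(b). In the cover $Z \rightarrow X^*$, the inertia group along our curve is generated by $\rho(\theta\tau) = \diag(-1,1)$. The arithmetic decomposition group centralizes this element. The centralizer meets $G$ in a dihedral group of order $30$. By Lemma~\ref{small}(b), the restriction of $\beta$ to $C$ is a quaternion class.

The restricted cover ramifies only at the elliptic points and the cusp of $\Gamma_0(31)^+$. The group $\Gamma_0(31)$ has no elliptic points of order two. So the elliptic points of even order are the six branch points of $X_0(31) \rightarrow X_0(31)/w_{31}$. Even counting the cusp, there are at most seven poles.

Finally consider a decomposition group $H \subset G$ at the cusp of $C$. It preserves a Galois orbit of cusps of $Z$. All cusps in this orbit have the same stabilizer in $G$, because the action of $G$ is defined over $\Q$. So $H$ normalizes this stabilizer. The stabilizer lies in a Borel subgroup and contains its unipotent radical. Hence $H$ lies in the same Borel subgroup, which has odd order $31 \cdot 15$. By Lemma~\ref{small}(a), the class $\beta$ vanishes in the completion at the cusp. \qed

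\smallskip

This is condition (ii), and Proposition~\ref{criterion} gives our first main result.

\begin{Theorem}
\label{main31}
The group $SL_2(31)$ is the Galois group of a regular extension of $\Q(t)$. \qed
\end{Theorem}

\section{Equations for $X$ when $p=17$}
\label{equations}

For $p=17$ the Borel subgroup has even order, and we will need a different source of good points. In preparation, this section shows that $X$ is birational to a product of two conics and determines the curve of even inertia. We work over $\C$ until \S\ref{rational}.

\subsection{A $K3$ surface}
\label{k3}
The field $F=\Q(\sqrt{17})$ has narrow class number one. Let $\Gamma_0$ be the image of $\Gamma_0(2\cO)$ in $PSL_2(\cO)$, and put $Y_0 = \Gamma_0 \backslash \bbH^2$. Then $\Gamma/\Gamma_0$ is the Atkin--Lehner group $W = \{1,w_\pi,w_{\pi'},w_2\}$, and $\Gamma^*/\Gamma_0$ is dihedral of order eight. Moreover
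\begin{align*}
X & = Y_0/A, & A & = \{1,w_2,\tau,w_2\tau\}.
\end{align*}
Conjugation by $\theta=w_\pi$ interchanges $\tau$ and $w_2\tau$.

The group $PSL_2(\cO)$ has $h(-68)=4$ elliptic points of order two. An element of order two fixes exactly one point of $\bbP^1(\cO/2)$, and an element of order three fixes none. So $Y_0$ has four elliptic points, all of order two. If $\gamma$ fixes one of them and $\gamma^2=-1$, then $1+\gamma$ represents $w_2$. Hence $w_2$ fixes all four.

The cusps $\infty$, $0$, $1/\pi$, $1/\pi'$ are permuted simply transitively by $W$. The cusp $\infty$ is resolved by a cycle of five curves
\[
(S,T,U,U',T'), \quad \mbox{with self-intersections} \quad (-5,-3,-2,-2,-3).
\]
Here $S$, $T$, and $T'$ correspond to the totally positive integers $1$, $\pi$, and $\pi'$. The involution $\tau$ preserves $S$ and interchanges $T$ with $T'$. We write $S_\kappa$, $T_\kappa$, and so on for the $W$-translates at the cusp $\kappa$.

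Let $\overline{Y}_0$ be the minimal resolution of the compactification, with canonical class $K$. Let $\partial$ be the sum of the twenty cusp curves. Then $K+\partial$ is the class of modular forms of parallel weight two. From $\zeta_F(-1)=1/3$ one gets
\[
K^2 = 4 \cdot 9 \cdot \tfrac{1}{3} - 4 \cdot 5 = -8.
\]
By \cite{Data}, the surface $\overline{Y}_0$ is a blown-up $K3$ surface. So the map to its minimal model $Y_{\min}$ contracts exactly eight curves, and these form the support of the canonical divisor.

\subsubsection*{The eight curves}
Let $M$ and $L$ be the closures in $\overline{Y}_0$ of the images of $z \mapsto (z,z)$ and $z \mapsto (\pi z,\pi'z)$. They are parametrized by $X_0(2)$ and $X_0(4)$, on which $K+\partial$ has degrees $1$ and $2$. The curve $M$ meets $\partial$ transversally, on $S_\infty$ and $S_0$. To locate the cusps $0$ and $1/2$ of $L$, represent $w_\pi$ by a matrix with bottom row $(2,-\pi)$. Then
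\begin{align*}
w_2(\pi z) & = \pi' \cdot \frac{-1}{4z}, & w_\pi(\pi z) & = \mbox{constant} + \frac{-1}{4z-2}.
\end{align*}
The two fractions are coordinates of width one at these cusps. So $L$ meets $\partial$ transversally, on $T_\infty$, $T'_0$, and $S_{1/\pi'}$.

Thus $K \cdot M = K \cdot L = -1$. The two $W$-translates of $M$ and the four $W$-translates of $L$ are therefore contracted $(-1)$-curves. Since $X_0(2)$ has an elliptic point, $M$ meets an even curve $E$. Since $K \cdot E=0$, the curve $E$ is contracted too. Contracted curves have a negative definite intersection matrix. So our $(-1)$-curves are disjoint, $M \cdot E=1$, and $E$ meets no other of them. In particular $\theta E \neq E$, and we have found all eight curves. The remaining even curves $E_1$ and $E_2$ are disjoint from these eight, again because $K \cdot E_i=0$.

\subsubsection*{Two elliptic fibrations}
We keep the names of curves for their images in $Y_{\min}$. There $S_\infty$ and $S_0$ have become tangent $(-2)$-curves. Contracting $L$ and $w_2L$ has joined $T_\infty$ to $T'_0$ and $T_0$ to $T'_\infty$. So
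\begin{align*}
I & = S_\infty+S_0, & J & = \sum_{\kappa = \infty,0} (T_\kappa+U_\kappa+U'_\kappa+T'_\kappa)
\end{align*}
have Kodaira types $III$ and $I_8$. Each is a fiber of an elliptic fibration. The divisor $\theta I$ is disjoint from $I$, and $\theta J$ is disjoint from $J$. Hence there are functions $x$ and $y$ with divisors $I-\theta I$ and $J-\theta J$. Since $I \cdot J=4$, the morphism
\begin{equation}
\label{xy}
(x,y) : Y_{\min} \rightarrow \bbP^1 \times \bbP^1
\end{equation}
has degree four.

The four fibers $I$, $\theta I$, $J$, $\theta J$ contain all the cusp curves and the images of the eight contracted curves. Suppose \eqref{xy} contracts a curve which is not a cusp curve. Then this curve avoids the four fibers, so $K+\partial$ has degree zero on it. As $K+\partial$ is pulled back from an ample class on the compactification by cusps, the curve is $E_1$ or $E_2$. Thus \eqref{xy} contracts exactly $E_1$, $E_2$, and the curves $U_\kappa$ and $U'_\kappa$. Let $Y'$ be the surface obtained by contracting these. It is finite over $\bbP^1 \times \bbP^1$.

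\subsection{A special point}
\label{special}
Put $\eps = 4+\sqrt{17}$, a unit of norm $-1$. The commuting reflections
\begin{align*}
s_1(z_1,z_2) & = (\eps^2z_2,\eps^{-2}z_1), & s_2(z_1,z_2) & = \left(\frac{-1}{2z_2},\frac{-1}{2z_1}\right)
\end{align*}
represent $\tau$ and $w_2\tau$. They both fix
\[
P = \left(\frac{\eps i}{\sqrt{2}},\frac{i}{\eps\sqrt{2}}\right).
\]
We use $P$ also for the images of this point. Its first coordinate is not in $F(i)$, so it is not an elliptic point of $Y_0$. Its stabilizer in $\Gamma_X$ is therefore $\langle s_1,s_2 \rangle$. Since $\eps^2 \equiv -1$ modulo $\fp$, one has
\begin{align}
\label{rhos}
\rho(s_1) & = \diag(-1,1), & \rho(s_2) & = \mat{0}{-1}{2}{0}.
\end{align}
So $\rho$ maps the stabilizer isomorphically onto a Klein subgroup $V$ of $G$.

The point $P$ is not on $M$ or $\theta M$, because points there are fixed by a conjugate of $\tau$, which lies in $\ker\rho$. It is not on a translate of $L$, because $w_2$ fixes $P$ and moves each translate to a disjoint one. So $Y_0$ and $Y'$ are isomorphic near $P$, and $x$ and $y$ are finite and nonzero at $P$.

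The group $A$ preserves the divisors of $x$ and $y$, and it fixes $P$. So it fixes $x$ and $y$. Comparing degrees gives
\[
Y'/A = \bbP^1 \times \bbP^1, \qquad \C(X) = \C(x,y).
\]
Also $w_2$ acts by $-1$ on the tangent space at $P$, so it is a symplectic involution of $Y_{\min}$. As such it has exactly eight fixed points \cite{Ni}. Two are the singular points of $I$ and $\theta I$, and two lie on each of $E_1$ and $E_2$. Hence $w_2$ has at most four fixed points on $Y'$ above the torus $\C^\times \times \C^\times$.

\subsection{The branch curve}
The branch curve of $Y' \rightarrow \bbP^1 \times \bbP^1$ has a part $\Delta_1=0$ with inertia $\tau$ and a part $\Delta_2=0$ with inertia $w_2\tau$. Their total bidegree is $(4,4)$, since $Y'$ has trivial canonical class. They are interchanged by $\theta$, which acts by $(x,y) \mapsto (c_1/x,c_2/y)$ for some constants $c_i$. So each has bidegree $(2,2)$. The quotients $Y'/w_2\tau$ and $Y'/\tau$ are the double covers given by $\sqrt{\Delta_1}$ and $\sqrt{\Delta_2}$.

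\begin{Proposition}
\label{explicit}
After scaling $x$ and $y$, one has $\theta(x,y) = (1/(2x),1/(4y))$ and
\begin{eqnarray*}
\Delta_1 & = & (1-x+xy)^2-4y(1-x), \\
\Delta_2 & = & (8xy)^2 \, (\Delta_1 \circ \theta) \;\; = \;\; (1-4y+8xy)^2-32xy(2x-1).
\end{eqnarray*}
The curve $\Delta_1=0$ is parametrized by
\begin{equation}
\label{param}
(x(n),y(n)) = \left(\frac{2n+1}{(n+1)^2},\; n^2\right),
\end{equation}
and $P$ corresponds to one of the values $n = (5 \pm \sqrt{17})/4$.
\end{Proposition}

\proof We first read off conditions from \S\ref{k3}. The chain $U_\infty+U'_\infty$ gives an $A_2$ singularity of $Y'$ with stabilizer $\langle \tau \rangle$. So $\Delta_1=0$ has an ordinary cusp at a point $(x_0,0)$ with $x_0 \neq 0,\infty$. We scale $x$ to make $x_0=1$.

The preimage of the line $y=0$ in $Y'$ has four components, so $\Delta_2$ restricts to a nonzero square on this line. The $(-1)$-curve $\tau L$ meets $T'_\infty$, so it is $w_2L$. Thus $w_2\tau$ fixes the image of $L$, which lies over $(\infty,0)$. So $\Delta_2(x,0)$ has a double root at $x=\infty$. Applying $\theta$, the coefficient of $y^2$ in $\Delta_1$ is a nonzero multiple of $x^2$.

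The line $x=0$ splits in $Y'/\tau$, so $\Delta_2$ is a nonzero square on it as well. The point $S_\infty \cap S_0$ is fixed by $A$. Its image $(0,y_0)$, where $y_0 \neq 0,\infty$, therefore lies on both branch curves. Applying $\theta$, the coefficient of $x^2$ in $\Delta_1$ has a double root at $y=c_2/y_0$. We scale $y$ to make this root $1$. So far,
\[
\Delta_1 = (1-x)^2+(e_0+e_1x-2x^2)\,y+x^2y^2.
\]
The singularity at $(1,0)$ gives $e_0+e_1=2$. Its being a cusp gives $e_1-4=\pm 2$. Since $\Delta_1(0,y_0)=0$, we have $e_0 \neq 0$. Hence $(e_0,e_1)=(-4,6)$ and $c_2=y_0=1/4$. This gives the stated $\Delta_1$, and \eqref{param} is its bijective normalization.

It remains to find $c_1$. A common point of the branch curves lies under a fixed point of $w_2$. By \S\ref{special}, there are at most four such points in the torus. They are given by the $n$ such that $x(n)x(\nu)=c_1$ with $\nu = \pm 1/(2n)$. The two signs lead respectively to
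\begin{align*}
\frac{4}{r_+ +3} & = c_1, & \frac{4(r_- -1)}{(r_- +1)^2} & = c_1, & \mbox{where } r_\pm & = 2n \pm \frac{1}{n}.
\end{align*}
All solutions give points of the torus. No $n$ solves both equations, as \eqref{param} is injective.

Suppose $c_1 \neq 1/2$, so that the second equation has two distinct roots $r_-$. It then has four solutions $n$, unless one root satisfies $r_-^2=-8$. In that case it has three, and $c_1$ is not real. The first equation has two solutions, unless $r_+^2=8$. In that case it has one, and $c_1$ is real. So there are always at least five solutions, a contradiction. Thus $c_1=1/2$.

Substitution now gives
\[
\Delta_2(x(n),y(n)) = \frac{(2n+1)(2n^2-5n+1)(2n^2-3n-1)^2}{(n+1)^3}.
\]
The point $P$ is in the torus. The branch curves cross transversally there, as $s_1$ and $s_2$ are distinct commuting reflections. So $P$ corresponds to a root of $2n^2-5n+1$. \qed

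\subsection{The rational structure}
\label{rational}
The surface $Y_0$ has its canonical model over $\Q$, on which $W$ and $\tau$ are defined. The pair of cusps $\{\infty,0\}$ is Galois-stable, being the set of cusps fixed by $\tau$. So $I$ and $J$ are Galois-stable. Our scalings were intrinsic, so $x$ and $y$ are defined over $\Q$. Thus $X_0 = Y_0/A$ has function field $\Q(x,y)$.

The double covers $X$ and $X_0$ of $X^*$ agree over $\C$, but not over $\Q$. They come from two quadratic characters of $\cK$. The first is the Legendre symbol of $\det\rho$. The second is the parity of the sum of the valuations of the determinant at $\pi$ and $\pi'$. These characters agree on $\Gamma$, while their ratio on $\diag(u,1)$ is the Legendre symbol of $u$ modulo $17$. By (S2), the fiber product of $X$ and $X_0$ over $X^*$ has two components, conjugate over $\Q(\sqrt{17})$. In other words, $X$ is the twist of $X_0$ by $\theta$ and $\Q(\sqrt{17})$.

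So $X$ is birational over $\Q$ to the product $B_1 \times B_2$ of the conics with affine equations
\begin{align*}
B_1 & : \; xx' = \tfrac{1}{2}, & B_2 & : \; yy' = \tfrac{1}{4} && (x,y \in F).
\end{align*}
The birational map is an isomorphism near $P$. The curves $\Delta_1=0$ and $\Delta_2=0$ are conjugate over $F$. The morphism \eqref{xy} contracts all even curves. So by \S\ref{inertia}, the $G$-cover has odd inertia along every other curve of $B_1 \times B_2$. We record two consequences.

\begin{Proposition}
\label{rulings}
Both projections $X \dashrightarrow B_i$ satisfy condition {\rm (i)} of Proposition~\ref{criterion}. Moreover $\beta$ extends to a Brauer class on the complement of $\Delta_1\Delta_2=0$ in $B_1 \times B_2$.
\end{Proposition}

\proof The first statement holds because $\Delta_1\Delta_2$ has bidegree $(4,4)$. The second follows from purity, since $\beta$ has no residues on the complement. \qed

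\section{The group $SL_2(17)$}
\label{seventeen}

This section shows that one of the two rulings of $B_1 \times B_2$ through $P$ has infinitely many good points.

\subsection{The cover near $P$}
\label{near}
For $n = (5 \pm \sqrt{17})/4$, the elements $n$, $n+1$, and $2n+1$ have norms $1/2$, $4$, and $8$. By \eqref{param}, the coordinates $x_P$ and $y_P$ of $P$ have norms $1/2$ and $1/4$. So $P$ is a rational point of $X$. Near $P$, the branch curve of $Z \rightarrow X$ has the equation $N=0$, where
\[
N = \Delta_1 \cdot (\Delta_1 \circ \theta) = \frac{\Delta_1\Delta_2}{(8xy)^2} \in \Q(X).
\]

Let $H \subset G$ be the arithmetic decomposition group at the point $[P,1]$ of $Z$. It normalizes the inertia group $V$. It permutes $\rho(s_1)$ and $\rho(s_2)$ in the same way that $\Gal_\Q$ permutes the two branches of $N=0$. The group $V$ is its own centralizer in $G$. Hence $H$ is dihedral of order eight, its center is generated by $\rho(s_1s_2)$, and $H/V$ gives the character $\chi_{17}$.

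Neither $\rho(s_1)$ nor $\rho(s_2)$ lies in the cyclic subgroup $C_4$ of $H$. So over the completed local ring of $X$ at $P$, the double cover belonging to $H/C_4$ is given by $\sqrt{dN}$ for some $d \in \Q^\times$. We need only the sign of $d$.

\begin{Lemma}
\label{sign}
The constant $d$ is negative.
\end{Lemma}

\proof Consider points $z \in \bbH^2$ with both coordinates purely imaginary. By (S3), the complex conjugate of $[z,1]$ is $[z,\diag(-1,1)]$. So these points are real on $Y_0$, and $x$ and $y$ are real on them.

Each $\Delta_i$ is the square of a meromorphic function on $\bbH^2$. On our connected set of points this function has a real square, so by analyticity it is everywhere real or everywhere purely imaginary. As $t \rightarrow \infty$, the point $it(1+\pi,1+\pi')$ tends to $S_\infty \cap T_\infty$. There $x=y=0$ and $\Delta_i=1$. So $\Delta_1$, $\Delta_2$, and $N$ are nonnegative at purely imaginary points.

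The point $P$ is itself purely imaginary. Take a general purely imaginary point near it, so that $N>0$. By \eqref{rhos}, complex conjugation acts on the fiber of $Z$ there through $\rho(s_1)$. This element is not in $C_4$, so $dN<0$. \qed

\subsection{The two rulings through $P$}
Parametrize the ruling $y=y_P$ over $\Q$ by
\[
x = x_P \, \frac{1+\sqrt{17}\,s}{1-\sqrt{17}\,s},
\]
and parametrize the ruling $x=x_P$ in the same way. Along \eqref{param} one has
\begin{align*}
x \frac{\partial \Delta_1}{\partial x} & = \frac{4n^3(2n+1)}{(n+1)^2}, &
y \frac{\partial \Delta_1}{\partial y} & = \frac{4n^5}{(n+1)^3}.
\end{align*}
At $P$ these have norms $1$ and $1/128$. On the two rulings, therefore,
\begin{align}
\label{Nexp}
N & = -68\,s^2+\cdots, & N & = -\frac{68}{128}\,s^2+\cdots.
\end{align}
In particular, both rulings are transversal to both branches of $N=0$.

\begin{Lemma}
\label{rulinggood}
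At least one of the two rulings has infinitely many good points.
\end{Lemma}

\proof On either ruling, the cover over $\Q((s))$ is given by a homomorphism to $H$. By transversality, its inertia is generated by the central element $\rho(s_1s_2)$. So the homomorphism has the form $\varphi\chi_s$, with $\varphi : \Gal_\Q \rightarrow H$.

We apply Lemma~\ref{small}(c) to $\varphi$. By \S\ref{near} we have $b=17$, and $(2,17)=0$ because $17=5^2-2 \cdot 2^2$. By \eqref{Nexp}, we can take $a=-17d$ on the first ruling and $a=-34d$ on the second. Both numbers are positive, by Lemma~\ref{sign}. Their ratio is $2$, so for at least one of them $-a$ is not a square in $\Q_2$. Fix such a ruling.

The field $\Q(\sqrt{-a})$ has local degree two at both $2$ and $\infty$. It therefore splits $(-1,-1)$, so that $(-1,-1) = (-a,v)$ for some $v \in \Q^\times$. Taking $c=v/u$ in Lemma~\ref{small}(c) gives
\[
\beta(\varphi\chi_c)=0.
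\]

Now substitute $s=ct^2$. Over $\Q((t))$ the homomorphism $\varphi\chi_s$ becomes $\varphi\chi_c$. So the pullback of $\beta$ to $\Q(t)$ vanishes in the completion at $t=0$. The ruling meets $\Delta_1\Delta_2=0$ with total multiplicity four, of which $P$ accounts for two. By Proposition~\ref{rulings}, the class $\beta$ has at most two poles on the ruling besides $P$. Its pullback thus has at most four poles, and Theorem~\ref{kill}(a) applies. \qed

\smallskip

The ruling of Lemma~\ref{rulinggood} is a section of one of the two projections $X \dashrightarrow B_i$. This projection satisfies both conditions of Proposition~\ref{criterion}, and we have our second main result.

\begin{Theorem}
\label{main17}
The group $SL_2(17)$ is the Galois group of a regular extension of $\Q(t)$. \qed
\end{Theorem}

\section{Specialization to number fields}
\label{fields}

In \S\ref{sl2fields} we specialize our two theorems. In \S\ref{realfields} we ask only for total reality, which allows more primes.

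\subsection{Fields with Galois group $SL_2(p)$}
\label{sl2fields}
Hilbert's irreducibility theorem, applied to Theorems~\ref{main31} and \ref{main17}, gives the following.

\begin{Theorem}
Every number field has infinitely many linearly disjoint Galois extensions with group $SL_2(17)$, and likewise with group $SL_2(31)$. \qed
\end{Theorem}

\noindent Combined with \cite{So,Me2,Kl,Ka}, this shows that $SL_2(p)$ is a Galois group over $\Q$ for all primes $p \leq 19$ and for $p=31$. The first case which remains open is $p=23$.

\subsection{Totally real fields with Galois group $PGL_2(p)$}
\label{realfields}
The reason that symmetric surfaces escape the parity restriction is easily seen in terms of abelian surfaces. A real structure which conjugates the real multiplication can act as a scalar on the $\fp$-division points. The proof of our last result makes this explicit.

\begin{Theorem}
\label{real}
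Let $p$ be one of
\[
5,\; 7,\; 11,\; 13,\; 17,\; 19,\; 23,\; 29,\; 31,\; 37,\; 41,\; 53,\; 61,\; 73,\; 89,\; 97.
\]
Then there are infinitely many totally real Galois extensions of $\Q$ with group $PGL_2(p)$.
\end{Theorem}

\proof Each of these primes divides the discriminant $D<100$ of some real quadratic field $F$. Write $p\cO=\fp^2$ as before. Let $Y_-(D)$ be the coarse moduli space of principally polarized abelian surfaces $A$ with real multiplication by $\cO$. Its quotient by conjugation of the $\cO$-action is birational to the Humbert surface ${\mathcal H}_D$. Elkies and Kumar \cite{EK} show that ${\mathcal H}_D$ is rational over $\Q$ for every fundamental discriminant $1<D<100$.

Conjugating the action does not change the $\F_p$-vector space $A[\fp]$. So projective frames of $A[\fp]$ form a $PGL_2(p)$-torsor over a dense open subset of ${\mathcal H}_D$. Over $Y_-(D)$, the geometric monodromy of $A[\fp]$ is $SL_2(p)$ and its determinant is the cyclotomic character. Hence the torsor is irreducible over $\Q$, and its geometric monodromy contains $PSL_2(p)$.

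For $z \in \bbH$ put
\[
A_z = \C^2/\{(az+b,\; a'\overline{z}+b') : a,b \in \cO\}.
\]
Up to sign, $\Tr((a_1b_2-a_2b_1)/\sqrt{D})$ is a principal polarization of $A_z$. The map $(u,v) \mapsto (\overline{v},\overline{u})$ acts on the lattice by $(a,b) \mapsto (a',b')$. It negates the alternating form, and so is a real structure on the polarized surface. It acts trivially on $(\cO/\fp)^2$, hence as a scalar on $A_z[\fp]$.

The $A_z$ are Zariski dense in ${\mathcal H}_D$, since a holomorphic function vanishing at all $(z,\overline{z})$ is zero. So the torsor is split over a nonempty open set of smooth real points. As ${\mathcal H}_D$ is rational, Hilbert's irreducibility theorem can be applied within this open set, and it gives the required fields. \qed

\smallskip

By Tate's lifting theorem, each of these fields is the projective kernel field of an even representation $\Gal_\Q \rightarrow GL_2(\overline{\F}_p)$ whose image contains $SL_2(p)$.

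\end{document}
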